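# A Short Proof of the Large-Treewidth Decomposition Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Chuzhoy showed that a graph of treewidth $k$ can be efficiently partitioned into $h$ vertex-disjoint subgraphs of treewidth at least $r$, provided that $hr^2$ or $h^3r$ is at most $k/\operatorname{polylog}k$. We give a short proof of both theorems, including the algorithms, and improve $h^3r$ to $h^2r$. The main observation is that if a set of vertices is well-linked and its removal leaves small treewidth, then two random paths of a flow between its vertices rarely meet. The subgraphs in the first theorem can therefore be found by random sampling.

## 1 Introduction

How large must the treewidth $\mathrm{tw}(G)$ be to guarantee that $G$ has $h$ vertex-disjoint subgraphs, each of treewidth at least $r$? Chekuri and Chuzhoy [CC13] gave two answers, one nearly linear in $h$ and the other nearly linear in $r$. We prove them in the following form. Here $c$ is a sufficiently large absolute constant, and logarithms are binary. An *efficient* algorithm is a randomized algorithm that is always correct and runs in expected polynomial time.

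**Theorem 1.1.** *Given a graph $G$ of treewidth $k\ge2$ and positive integers $h,r$ with $hr^2\le k/(c\log^5k)$, one can efficiently partition $G$ into $h$ vertex-disjoint subgraphs of treewidth at least $r$.*

**Theorem 1.2.** *The same conclusion holds if $h^2r\le k/(c\log^3k)$.*

Theorem 1.1 is the main result of [CC13], with an explicit logarithmic factor. Theorem 1.2 strengthens their second theorem, which has $h^3r$ in place of $h^2r$. We do not settle their conjecture that $hr\le k/\operatorname{polylog}k$ is enough.

**Motivation and applications.** In [CC13], Theorem 1.1 replaces the Grid-Minor Theorem in Erdős–Pósa arguments and in fixed-parameter algorithms, where the nearly linear dependence on $h$ is essential. The polynomial grid theorems proved since then [CC16, CT21, Haj26] do not recover this dependence. Cutting up the grid supplied by the sixth-power bound of [Haj26] requires treewidth about $h^3r^6$.

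**Overview of techniques and discussion.** The original proof of Theorem 1.1 first reduces the maximum degree with the cut-matching game. It then maintains a contracted graph whose clusters have small, well-linked boundaries, and distinguishes two cases according to the size of that graph. One case uses repeated balanced cuts. The other decomposes the graph into parts of high conductance, embeds expanders one at a time along short paths, restores conductance after each embedding, and lifts the embeddings through the clusters.

Our proof works in $G$ itself and maintains only a *modulator*, a set $X$ such that $G-X$ has treewidth $O(r\log 2r)$. It has three steps.

1. Apply a well-linked decomposition to $X$. Either this yields a smaller modulator, or half of $X$ lies in pieces of treewidth at least $r$.
2. In each piece, the vertices of $X$ are both well-linked and a modulator. It follows that two random flow paths rarely meet.
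3. Map many small expanders into the piece at random, all at once, and discard the few edges whose paths collide.

We use three standard results as black boxes: approximation of treewidth, explicit expanders, and the flow-cut gap for vertex capacities. Results of these three kinds are also used in [CC13]. Everything else is proved here.

**Related work and sources of the ideas.** Using embedded expanders to certify the treewidth of the subgraphs comes from [CC13]. Well-linked decompositions in the form we need are due to Chekuri, Khanna and Shepherd [CKS05]. Shrinking a modulator by separating it and treating each piece anew is the method of Gupta, Lee, Li, Manurangsi and Włodarczyk [GLLMW19] for treewidth deletion.

Grohe and Marx [GM09] sample paths from a concurrent flow to build brambles. Korhonen and Lokshtanov [KL24] use the random mapping of step 3, in which non-incident edges of a subcubic graph should receive non-colliding paths. Step 2 rests on a classical property of subtrees of a tree, used in a similar way by Alon [Alo02]. Our contribution is to combine these ideas by making one set serve as both the modulator and the terminals of the flow.

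The proof of Theorem 1.2 follows the reclustering strategy of [CC13], which builds on [Chu12, CE13]. We replace degree reduction by edge weights read off the flow, the random partition by a greedy choice, and the charging scheme by an induction on a tree decomposition.

Cames van Batenburg, Huynh, Joret and Raymond [CHJR19] showed that treewidth $s(r)\,h\log(h+1)$ suffices, but their proof does not give a polynomial $s$. De Colnet and Mengel [dCM21] adapted the method of [CC13] to bipartitions of graphs of bounded degree. We know of no earlier proof of Theorem 1.1 at full strength other than the original one.

**Organization.** Section 2 collects the standard tools. Sections 3 and 4 prove Theorems 1.1 and 1.2, and Section 5 records a by-product.

## 2 Preliminaries and Notation

"Disjoint" always means vertex-disjoint. It suffices to find $h$ disjoint subgraphs of treewidth at least $r$, since unused vertices can be added to one of them. The symbols $c_1,\dots,c_4$ denote absolute constants, each at least $1$.

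**Treewidth.** Deleting a vertex or an edge lowers treewidth by at most one. In a tree decomposition, the nodes whose bags meet a given connected subgraph form a subtree.

**Fact 2.1** ([Ami10]). *There is a polynomial-time algorithm that, given a graph of treewidth $t$, computes a tree decomposition with bags of size at most $c_1(t+1)\log(t+2)$.*

Throughout the paper, let
$$w=\lceil c_1r\log(r+1)\rceil .$$
A graph is *narrow* if this algorithm returns a decomposition with bags of size at most $w$, and *wide* otherwise. Every wide graph has treewidth at least $r$.

A set $X\subseteq V(J)$ is a *modulator* of a graph $J$ if $J-X$ has a tree decomposition with bags of size at most $w$. In that case $\mathrm{tw}(J)<|X|+w$.

**Expanders.** We need only the following consequence of their existence.

**Fact 2.2.** *For each $r\ge1$ one can construct, in time polynomial in $r$, a simple graph $F$ with maximum degree at most $3$, at most $c_2r$ edges, and $\mathrm{tw}(F)\ge5r$.*

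Indeed, there are explicit bounded-degree expanders on $\Theta(s^2)$ vertices for every $s$ [GG81], and expanders have treewidth linear in their size [GM09]. Replace each vertex by a path with one vertex for each incident edge. The resulting graph has maximum degree at most $3$ and contains the expander as a minor.

**Flows and well-linkedness.** A *separation* of $J$ is a pair $(A,B)$ with $A\cup B=V(J)$ and no edge between $A\setminus B$ and $B\setminus A$. The next statement is the uniform-demand case of the approximate max-flow/min-vertex-cut theorem.

**Fact 2.3** ([LR99, FHL08]). *Let $Y\subseteq V(J)$ with $|Y|\ge2$. Let $f$ be the largest amount of flow that can be sent simultaneously between every two distinct vertices of $Y$, when the paths containing any given vertex may carry at most one unit in total. One can efficiently compute such a flow, as a list of weighted paths, and a separation $(A,B)$ such that both $A$ and $B$ meet $Y$ and*
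$$|A\cap B|\le c_3\,f\log|Y|\cdot|A\cap Y|\cdot|B\cap Y| .$$

We describe flows in probabilistic terms.

**Definition 2.4.** Let $X\subseteq V(J)$ be nonempty, and suppose that for all $s,t\in X$ we are given a distribution $\mathcal D_{st}$ on $s$–$t$ paths in $J$. A *random path* $P$ is obtained by choosing $s,t\in X$ uniformly and independently, and then drawing $P$ from $\mathcal D_{st}$. The set $X$, with these distributions, is *$\rho$-linked* in $J$ if
$$\Pr[v\in P]\le\rho/|X|\qquad\text{for every }v\in V(J).$$

**Well-linked decompositions.** The following lemma is a version of the decomposition of [CKS05]. Its short proof is in the Appendix.

**Lemma 2.5.** *Let $X\subseteq V(G)$ with $N=|X|\ge2$, and let $\rho=c_4\log^2N$. One can efficiently find a set $S$ of at most $N/2$ vertices and a partition of $G-S$ into induced subgraphs, called pieces, such that no edge joins two pieces and $X\cap V(J)$ is $\rho$-linked in $J$ for every piece $J$.*

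## 3 Proof of Theorem 1.1

### 3.1 Finding well-linked modulators

**Lemma 3.1.** *Given a graph $G$, one can efficiently find a modulator $X$ of $G$ and, if $N=|X|\ge2$, disjoint subgraphs $J_1,\dots,J_\ell$ such that the sets $X_i=X\cap V(J_i)$ satisfy:*

1. *$\mathrm{tw}(J_i)\ge r$ for each $i$;*
2. *$X_i$ is a modulator of $J_i$ and is $\rho$-linked in $J_i$, where $\rho=c_4\log^2N$;*
3. *$\sum_i|X_i|\ge N/2$.*

**Proof.** Start with $X=V(G)$. As long as $|X|\ge2$, apply Lemma 2.5 to $X$, let $J_1,\dots,J_\ell$ be the wide pieces, and put
$$X'=S\cup X_1\cup\dots\cup X_\ell .$$
Properties 1 and 2 hold, because $J_i$ is wide and $J_i-X_i$ is a subgraph of $G-X$. The graph $G-X'$ is the disjoint union of the narrow pieces and the graphs $J_i-X_i$, so $X'$ is a modulator of $G$.

If $|X'|<|X|$, replace $X$ by $X'$ and repeat. This happens at most $|V(G)|$ times. Otherwise $\sum_i|X_i|\ge N-|S|\ge N/2$, and we stop. ∎

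### 3.2 Random paths rarely meet

**Lemma 3.2.** *Let $X$ be a $\rho$-linked modulator of $J$, and let $x=|X|$. Two independent random paths $P,Q$ share a vertex with probability at most $4w\rho^2/x$.*

**Proof.** Root a tree decomposition of $J-X$ with bags of size at most $w$. For a connected subgraph $K$ of $J-X$, consider the subtree of nodes whose bags meet $K$. Call the bag at its highest node the *top bag* of $K$. If two subtrees intersect, then the highest node of one of them lies in the other. Hence, if two connected subgraphs of $J-X$ intersect, one of them meets the top bag of the other.

Let $Z(P)$ be the union of $V(P)\cap X$ and the top bags of all components of $P-X$. Define $Z(Q)$ in the same way. If $P$ and $Q$ share a vertex, inside or outside $X$, then $Q$ meets $Z(P)$ or $P$ meets $Z(Q)$.

Since $P$ starts in $X$, the graph $P-X$ has at most $|V(P)\cap X|$ components. Therefore
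$$\mathbb E|Z(P)|\le(w+1)\,\mathbb E|V(P)\cap X|\le2w\rho .$$
The path $Q$ is independent of $Z(P)$ and contains each vertex with probability at most $\rho/x$. So it meets $Z(P)$ with probability at most $2w\rho^2/x$. The same holds with $P$ and $Q$ exchanged. ∎

### 3.3 Sampling the subgraphs

**Lemma 3.3.** *Let $X$ be a $\rho$-linked modulator of $J$, let $D=32c_2^2\,rw\rho^2$, and let $p$ be a positive integer with $|X|\ge pD$. Then one can efficiently find $p$ disjoint subgraphs of $J$ of treewidth at least $r$.*

**Proof.** Take $2p$ disjoint copies of the graph $F$ from Fact 2.2, and orient their edges arbitrarily. Map each of their vertices $u$ to a uniformly random vertex $\varphi(u)\in X$, independently. Then, for each edge $e=uv$, independently draw a path $P_e$ from $\mathcal D_{\varphi(u)\varphi(v)}$.

If $e$ and $e'$ have no common endpoint, then $P_e$ and $P_{e'}$ are independent random paths. Call $e$ *bad* if $P_e$ meets $P_{e'}$ for some such $e'$, in any of the copies. By Lemma 3.2, the expected number of bad edges is at most
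$$(2pc_2r)^2\cdot\frac{4w\rho^2}{pD}=\frac{pr}{2}.$$
With probability at least $1/2$ there are at most $pr$ bad edges, and we resample until this happens. At least $p$ of the copies then have at most $r$ bad edges each.

For each such copy, let $F'$ be the graph formed by its edges that are not bad, and let $U=\bigcup_{e\in E(F')}P_e$. By the definition of a bad edge, the graphs $U$ obtained from different copies are disjoint. Also, $\mathrm{tw}(F')\ge5r-r=4r$. It remains to show that $\mathrm{tw}(U)\ge r$.

For $u\in V(F')$, let $B_u$ be the union of the paths $P_e$ over the edges $e$ of $F'$ incident with $u$. These subgraphs of $U$ have three properties.

- Each $B_u$ is connected, since all of its paths contain $\varphi(u)$.
- If $uv\in E(F')$, then $B_u$ and $B_v$ intersect.
- Each vertex $z$ lies in at most four of the $B_u$. Indeed, the edges of $F'$ whose paths contain $z$ pairwise share an endpoint, so they form a triangle or a star with at most three edges.

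Take an optimal tree decomposition of $U$, and replace each bag by the set of all $u$ such that $B_u$ meets that bag. By the first two properties, this is a tree decomposition of $F'$. By the third, each bag grows by a factor of at most four. Thus $4r+1\le4(\mathrm{tw}(U)+1)$. Since $\mathrm{tw}(U)$ is an integer, $\mathrm{tw}(U)\ge r$. ∎

**Proof of Theorem 1.1.** The hypothesis gives $k\ge c$ and $w=O(r\log k)$, and also $w\le k/2$ when $c$ is large. Apply Lemma 3.1. Since $X$ is a modulator of $G$, we have $N>k-w\ge k/2$.

If $|X_i|<D$, take $J_i$ itself as one subgraph. Otherwise, take $\lfloor|X_i|/D\rfloor$ subgraphs from $J_i$ using Lemma 3.3. In both cases $J_i$ supplies at least $|X_i|/(2D)$ disjoint subgraphs of treewidth at least $r$. Their total number is at least
$$\frac{N}{4D}=\Omega\left(\frac{N}{rw\log^4N}\right).\tag{1}$$
The function $N/\log^4N$ is increasing for $N\ge55$, and $N\ge k/2\ge55$. Hence (1) is $\Omega\big(k/(r^2\log^5k)\big)$, which is at least $h$ when $c$ is large. ∎

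## 4 Proof of Theorem 1.2

We use Lemma 3.1 again, and change only the way a piece is divided. In this section the edges of $J$ have nonnegative weights, and $d(A)$ is the total weight of the edges with exactly one endpoint in $A$.

**Lemma 4.1.** *Suppose that $d(\{v\})\le1$ for every vertex $v$, and let $b\ge8w$. Given a set $A\subseteq V(J)$ and a tree decomposition of $J[A]$ with bags of size at most $w$, one can efficiently partition $A$ into sets $C$ with $d(C)\le b$, so that the edges between different sets have total weight at most $8w\,d(A)/b$.*

**Proof.** We use induction on $|A|$. If $d(A)\le b$, keep $A$ whole. Otherwise, root the decomposition and duplicate bags so that each node has at most two children.

For $Z\subseteq A$, let $\lambda(Z)$ be the weight of the edges from $Z$ to $V(J)\setminus A$. Choose a deepest node $t$ such that the union $C$ of the bags in its subtree has $\lambda(C)>b/4$. Such a node exists because the root qualifies. Considering the children of $t$ and its own bag gives $\lambda(C)\le b/2+w$.

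Every edge between $C$ and $A\setminus C$ has an endpoint in the bag of $t$, so these edges weigh at most $w$ in total. Therefore
$$d(C)\le b/2+2w\le b,\qquad d(A\setminus C)\le d(A)-b/4+w\le d(A)-b/8 .$$
Take $C$ as one set and partition $A\setminus C$ by induction. The total weight between different sets is at most $w+8w(d(A)-b/8)/b=8w\,d(A)/b$. ∎

**Lemma 4.2.** *Let $X$ be $\rho$-linked in $J$, let $D'=2^{16}w\rho$, and let $p$ be a positive integer with $x=|X|\ge p^2D'$. Then one can efficiently find $p$ disjoint subgraphs of $J$ of treewidth at least $r$.*

**Proof.** Give each edge $e$ the weight $\frac{x}{2\rho}\Pr[e\in P]$, where $P$ is a random path. A path uses at most two edges at any vertex, so $d(\{v\})\le1$ for all $v$. Put $q=12p$ and $b=96wq$.

We maintain a partition of $V(J)$ into *clusters* $C$ with $d(C)\le b$ and $|C\cap X|\le x/2$, starting from singletons. An edge is *crossing* if its endpoints lie in different clusters. Let $m$ be the total weight of the crossing edges; initially $m\le|V(J)|$. The ends of a random path lie in different clusters with probability at least $1/2$, so at all times
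$$m\ge\frac{x}{4\rho}\ge2^{14}wp^2\ge qb .\tag{2}$$
It suffices to show how to either find the subgraphs or decrease $m$ by at least $1$.

Distribute the clusters among $q$ bins, always placing the next cluster in a bin of least load. Here the *load* of a bin is the sum of $d(C)$ over its clusters. The loads sum to $2m$, so by (2) each load is at most $2m/q+b\le3m/q$.

We now choose $p+1$ disjoint pairs of bins, one pair at a time. Before each choice, at most $2p$ bins have been used, and the crossing edges incident with them weigh at most $6pm/q=m/2$. Every other crossing edge lies within the union of some pair of unused bins. There are fewer than $q^2/2$ pairs, so we can choose one whose union $A\subseteq V(J)$ contains crossing edges of weight at least $m/q^2$. Note that $d(A)\le6m/q$.

At most one of the $p+1$ chosen sets contains more than half of $X$. Keep $p$ sets that do not. If all of them induce wide graphs, we are done.

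Otherwise, some kept set $A$ induces a narrow graph. Replace the clusters inside $A$ by the partition from Lemma 4.1. The new clusters satisfy both requirements, and the crossing edges inside $A$ now weigh at most
$$\frac{8w}{b}\cdot\frac{6m}{q}=\frac{m}{2q^2}.$$
No other edge changes its status. Hence $m$ decreases by at least $m/(2q^2)$, which is at least $48w\ge1$ by (2). ∎

**Proof of Theorem 1.2.** Apply Lemma 3.1. As before, $w=O(r\log k)$ and $N\ge k/2\ge55$. If $|X_i|<D'$, take $J_i$ itself. Otherwise apply Lemma 4.2 with $p=\lfloor\sqrt{|X_i|/D'}\rfloor$. The number of subgraphs obtained is at least
$$\frac12\sum_i\sqrt{\frac{|X_i|}{D'}}\ \ge\ \frac12\sqrt{\frac{N}{2D'}}\ =\ \Omega\left(\sqrt{\frac{N}{w\log^2N}}\right)\ =\ \Omega\left(\sqrt{\frac{k}{r\log^3k}}\right).$$
This is at least $h$ when $c$ is large. ∎

## 5 Applications

The applications in [CC13] use only the statement of Theorem 1.1, so they can be based on the proof above without change. Because our algorithm maintains a modulator, it also gives a packing–covering statement directly.

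**Corollary 5.1.** *If $G$ does not contain $h$ disjoint subgraphs of treewidth at least $r$, then one can efficiently find a set $X$ of $O(hr^2\log^5(2hr))$ vertices with $\mathrm{tw}(G-X)=O(r\log2r)$.*

**Proof.** Take the modulator $X$ from Lemma 3.1, and assume $N=|X|\ge2$. The count (1) does not use the treewidth of $G$, so $N/(4D)<h$. Thus $N/\log^4N=O(hr^2\log2r)$, which gives the bound. ∎

## Appendix A: Proof of Lemma 2.5

Call the vertices of $X$ *terminals*. Put $\alpha=1/(4\log N)$ and $c_4=8c_3+1$. Start with $S=\emptyset$ and the single piece $G$.

Consider an unfinished piece $J$, with terminal set $Y$ and $y=|Y|$. If $y=1$, then $Y$ is $1$-linked and $J$ is finished. Otherwise, compute $f$ and $(A,B)$ by Fact 2.3.

Suppose first that $c_3fy\log y\ge\alpha$. For $s\ne t$, let $\mathcal D_{st}$ choose an $s$–$t$ path with probability proportional to its flow. Let $\mathcal D_{ss}$ choose the one-vertex path. A given vertex lies on a random path with probability at most
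$$\frac{2}{fy^2}+\frac1{y^2}\le\frac{2c_3(\log y)/\alpha+1}{y}\le\frac{\rho}{y},$$
so $J$ is finished.

Otherwise, assume by symmetry that $a=|A\cap Y|\le|B\cap Y|$. Then $|A\cap B|<\alpha a$. Hence $A\setminus B$ contains more than $a/2$ terminals, and $B\setminus A$ contains at least as many terminals as $A\setminus B$. Add $A\cap B$ to $S$, and replace $J$ by the pieces $J[A\setminus B]$ and $J[B\setminus A]$. Charge $2\alpha$ to each terminal in $A\setminus B$. This pays for the vertices added to $S$.

Every piece contains a terminal, so there are fewer than $N$ splits. Whenever a terminal is charged, the number of terminals in its piece drops by at least half. Each terminal is therefore charged at most $\log N$ times, and $|S|\le2\alpha N\log N=N/2$. ∎
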